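# On the Littlewood conjecture for continued fractions of zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Littlewood conjecture almost everywhere on families of badly approximable numbers that are too thin for the known bounds on the exceptional set to apply. Let $\mu$ and $\nu$ be ergodic measures for the Gauss map, not both atomic, whose geodesic flows have no common non-zero eigenvalue. Then $\mu\times\nu$-almost every pair satisfies the conjecture. No assumption is made on entropy. We also show that, for every real number $\alpha$, the conjecture holds for $(\alpha,\beta)$ when $\beta$ is a Sturmian continued fraction of almost any slope.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer. The Littlewood conjecture asserts that
$$\inf_{q\ge1}\ q\cdot\|q\alpha\|\cdot\|q\beta\|=0 \tag{1.1}$$
for all real numbers $\alpha$ and $\beta$. This is clear unless both belong to the set **Bad** of irrational numbers with bounded partial quotients.

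Cassels and Swinnerton-Dyer [7] proved (1.1) for two elements of the same cubic field. Given $\alpha$ in **Bad**, Pollington and Velani [15] found a set of Hausdorff dimension one of numbers $\beta$ in **Bad** satisfying (1.1). Adamczewski and Bugeaud [1] constructed such numbers explicitly, out of mirror images of the partial quotients of $\alpha$.

The deepest result is that of Einsiedler, Katok and Lindenstrauss [8]: the exceptions to (1.1) form a countable union of sets of box dimension zero. Their work also gives (1.1) for every $\alpha$ when the number of distinct blocks of $n$ partial quotients of $\beta$ grows exponentially with $n$, see [13]. What remains of the conjecture is thus the case of zero entropy. It contains the quadratic numbers and all Sturmian or automatic continued fractions. This leads to the following problem.

*Question 1.* Does (1.1) hold for almost every member of a family of continued fractions of zero entropy?

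The dimension of the exceptional set does not decide this. For example, all the Sturmian continued fractions on two given letters can be covered by $O((\log 1/\delta)^3)$ intervals of length $\delta$. Nor can families of logarithmic size be dismissed as improbable sources of counterexamples. The $t$-adic analogue of the conjecture is false in odd characteristic [2, 12], and it fails on sets of positive logarithmic Hausdorff measure [4].

For the $p$-adic Littlewood conjecture, Question 1 was answered for recurrent continued fractions by Badziahin, Bugeaud, Einsiedler and Kleinbock [3]. Their argument uses recurrence in a compact group, which is not available for (1.1).

We answer Question 1 positively under a spectral condition, which plays the part of multiplicative independence. For the Sturmian family we answer it with no condition on $\alpha$. We do not settle the conjecture itself. Our conclusions hold almost everywhere, and they decide no prescribed pair such as $(\sqrt2,\sqrt3)$.

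## 2. Main results

Let $T$ be the Gauss map $x\mapsto\{1/x\}$ on the irrational numbers of $(0,1)$, and put $\varphi(x)=-\log x$. All invariant measures below are Borel probability measures.

Let $\mu$ be an ergodic $T$-invariant measure. We call a real number $\lambda$ a *frequency* of $\mu$ if there is a measurable function $h$ of modulus one such that
$$h(Tx)=e^{i\lambda\varphi(x)}\,h(x)\quad\text{for $\mu$-almost every }x.$$
The frequencies form a group $G(\mu)$. They are the eigenvalues of the suspension of $(T,\mu)$ under $\varphi$. Up to a factor $2$ in time, this suspension is the usual model of the geodesic flow on the modular surface.

**Theorem 1.** *Let $\mu$ and $\nu$ be ergodic $T$-invariant measures, at least one of which has no atoms. If $G(\mu)\cap G(\nu)=\{0\}$, then (1.1) holds for $\mu\times\nu$-almost every pair $(\alpha,\beta)$.*

In particular, weak mixing can replace positive entropy: if $G(\nu)=\{0\}$, then $\nu$ has no atoms and the conclusion holds for every $\mu$. Taking $\mu$ on a periodic orbit gives a statement about a prescribed $\alpha$.

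**Corollary 1.** *Let $K$ be a real quadratic field with fundamental unit $\varepsilon>1$. Let $\nu$ be an ergodic $T$-invariant measure without atoms. Assume that no non-zero rational multiple of $\pi/\log\varepsilon$ is a frequency of $\nu$. Then, for $\nu$-almost every $\beta$, (1.1) holds for all $\alpha$ in $K$.*

In our second theorem $\alpha$ is arbitrary. Fix distinct positive integers $a$ and $b$. For $0<\theta<1$ and real $\rho$, put
$$\beta(\theta,\rho)=[0;c_0,c_1,\ldots],\qquad 
c_j=\begin{cases}a&\text{if }\lfloor \rho+(j+1)\theta\rfloor=\lfloor \rho+j\theta\rfloor,\\ b&\text{otherwise.}\end{cases}$$
For irrational $\theta$, this is the Sturmian continued fraction of slope $\theta$ and intercept $\rho$. It has exactly $n+1$ blocks of $n$ partial quotients, the least number possible for a non-quadratic irrational.

**Theorem 2.** *Let $\alpha$ and $\rho$ be any real numbers. For Lebesgue almost every $\theta$ in $(0,1)$, the pair $(\alpha,\beta(\theta,\rho))$ satisfies (1.1).*

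Unlike the numbers constructed in [1], the family in Theorem 2 does not depend on $\alpha$. For quadratic $\alpha$ we can also prescribe the slope.

**Corollary 2.** *Let $\theta$ in $(0,1)$ be an algebraic irrational number. For every real quadratic field $K$, with at most one exception, and for almost every $\rho$, the pair $(\alpha,\beta(\theta,\rho))$ satisfies (1.1) for all $\alpha$ in $K$.*

This applies, for instance, to the Fibonacci subshift. For expansions in an integer base, no spectral condition is needed.

**Theorem 3.** *Let $\alpha$ be a real quadratic number and let $b\ge2$ be an integer. Let $\nu$ be a measure on $[0,1)$ without atoms, invariant under $x\mapsto\{bx\}$. Then (1.1) holds for $\nu$-almost every $\beta$.*

The proofs compare two exceptions $(\alpha,\beta)$ and $(\alpha,\beta')$. We deduce from [8] that $-\log|\beta-\beta'|$ lies in a null set governed by the convergents of $\alpha$. We then show that a set of exceptions of positive measure produces too many such distances.

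The idea of studying small differences inside an invariant set goes back to Furstenberg [9]. Spectral conditions of the kind used in Theorem 1 occur, for measures of positive dimension, in the work of Hochman and Shmerkin [10], which extends that of Host [11].

Theorems 1 and 3 are proved in Section 3, and Theorem 2 in Section 4.

## 3. Proofs of Theorems 1 and 3

For an irrational $x$ in $(0,1)$ and $n\ge0$, put
$$S_n(x)=\varphi(x)+\varphi(Tx)+\cdots+\varphi(T^{n-1}x).$$
We begin with classical formulas.

**Lemma 1.** *Let $p_n/q_n$ be the convergents of $\alpha=[0;a_1,a_2,\ldots]$, with $p_{-1}=1$ and $q_{-1}=0$. Put $\delta_n=q_n\alpha-p_n$. For $n\ge0$, we have*
$$\delta_n=-\delta_{n-1}\,T^n\alpha,\qquad |\delta_{n-1}|^{-1}=e^{S_n(\alpha)}=q_n+q_{n-1}T^n\alpha .$$
*If the irrational numbers $\beta$ and $\beta'$ in $(0,1)$ have the same first $n$ partial quotients, then*
$$|\beta-\beta'|=|T^n\beta-T^n\beta'|\;e^{-S_n(\beta)-S_n(\beta')}. \tag{3.1}$$

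Our main tool is a special case of Theorem 10.1 of [8]. For $(\gamma,\xi,\zeta)$ in $\mathbf R^3$, consider the unimodular lattice
$$\Lambda(\gamma,\xi,\zeta)=\{(u,\ w-u\gamma,\ r+u\xi+w\zeta):\ u,w,r\in\mathbf Z\}.$$

**Theorem EKL.** *Let $A^+$ be the set of matrices $\mathrm{diag}(e^{t_1},e^{t_2},e^{t_3})$ with $t_1+t_2+t_3=0$ and $t_2,t_3>0$. The set of triples $(\gamma,\xi,\zeta)$ for which the $A^+$-orbit of $\Lambda(\gamma,\xi,\zeta)$ is relatively compact is a countable union of sets of upper box dimension zero.*

The theorem in [8] concerns any open cone of diagonal matrices and any unstable manifold of an element of that cone. The lattices above form the unstable manifold of $\mathbf Z^3$ for $(t_1,t_2,t_3)=(-3,1,2)$.

From now on, fix $c$ with $0<c<1/2$, and put
$$E_c=\{(\alpha,\beta)\in(0,1)^2:\ q\|q\alpha\|\|q\beta\|\ge c\ \text{ for all }q\ge1\}.$$
Let $M=1/(2c)$, and let $F_M$ be the set of irrational numbers in $(0,1)$ whose partial quotients are at most $M$. Then $E_c\subset F_M\times F_M$. On $F_M$ we have
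$$m_0\le\varphi\le\log(M+1),\qquad\text{where } m_0=\log\Bigl(1+\frac1{M+1}\Bigr). \tag{3.2}$$

**Lemma 2.** *Let $W$ be the set of triples $(\gamma,\xi,\zeta)$ in $[0,1]^3$ such that*
$$(u+w)\,|w-u\gamma|\,\|u\xi+w\zeta\|\ge c\quad\text{for all integers }u\ge1,\ w\ge0 .$$
*Then $W$ is compact and is a countable union of sets of upper box dimension zero. Moreover, let $(\alpha,\beta)$ be in $E_c$, and let $q_n$ denote the denominators of the convergents of $\alpha$. Then $(T^n\alpha,\{q_n\beta\},\{q_{n-1}\beta\})$ lies in $W$ for every $n\ge0$.*

**Proof.** The conditions defining $W$ are closed. Take a triple in $W$. Suppose that an element of $A^+$ sends a non-zero vector of $\Lambda(\gamma,\xi,\zeta)$ into $(-1,1)^3$. Then
$$|w-u\gamma|<1\quad\text{and}\quad|r+u\xi+w\zeta|<1.$$
This forces $u\ne0$. After a change of sign we have $u\ge1$, and so $0\le w\le u$. The product of the three coordinates, which $A^+$ preserves, is therefore at least $c/2$ in absolute value.

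Thus no lattice in the orbit has a non-zero vector of sup norm less than $(c/2)^{1/3}$. Mahler's compactness criterion and Theorem EKL give the first assertion.

For the second, let $q=uq_n+wq_{n-1}$. Then $1\le q\le(u+w)q_n$, and Lemma 1 gives
$$\|q\alpha\|\le|u\delta_n+w\delta_{n-1}|\le |w-uT^n\alpha|/q_n .$$
It remains to insert these bounds in $q\|q\alpha\|\|q\beta\|\ge c$. ∎

The next lemma is the basis of all three theorems.

**Lemma 3.** *There is a compact set $\Sigma$ of Lebesgue measure zero, depending only on $c$, with the following property. Let $(\alpha,\beta)$ and $(\alpha,\beta')$ be distinct points of $E_c$. Put $D=-\log|\beta-\beta'|$, and define $n$ by $S_n(\alpha)\le D<S_{n+1}(\alpha)$. Then $D-S_n(\alpha)$ lies in $\Sigma$.*

**Proof.** Let $V$ be the set of numbers
$$(\xi-\xi'+k)+\gamma\,(\zeta-\zeta'+k'),$$
where $(\gamma,\xi,\zeta)$ and $(\gamma',\xi',\zeta')$ lie in $W$ and $k,k'\in\{0,1\}$. A product of two sets of upper box dimension zero has upper box dimension zero. Hence $W\times W$ has Hausdorff dimension zero. The set $V$ is a union of four Lipschitz images of $W\times W$, so it is compact and null.

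We may assume that $d=\beta-\beta'$ is positive. By Lemma 1 and (3.2), the number
$$e^{S_n(\alpha)-D}=dq_n+dq_{n-1}\,T^n\alpha$$
lies in $[1/(M+1),1]$. In particular, $dq_n$ and $dq_{n-1}$ lie in $[0,1]$. Lemma 2, applied to both pairs, shows that this number belongs to $V$. We take for $\Sigma$ the image of $V\cap[1/(M+1),1]$ under $-\log$. ∎

**Proof of Theorem 1.** By symmetry, we may assume that $\nu$ has no atoms. Suppose that $(\mu\times\nu)(E_c)>0$ for some $c$. Since $F_M\subset T^{-1}F_M$, ergodicity gives $\mu(F_M)=\nu(F_M)=1$.

We first find many numbers $\beta$ having many partners in common. Put
$$A_\beta=\{\alpha:(\alpha,\beta)\in E_c\}.$$
For some $\kappa>0$, we have $\mu(A_\beta)\ge2\kappa$ on a set of positive $\nu$-measure. The measure algebra of $\mu$ is separable. So there are a Borel subset $B$ of this set, with $\nu(B)>0$, and a fixed Borel set $A$ such that $\mu(A_\beta\triangle A)<\kappa/2$ for all $\beta$ in $B$. Hence
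$$\mu(A_\beta\cap A_{\beta'})\ge\kappa\qquad(\beta,\beta'\in B). \tag{3.3}$$

Next we express Lemma 3 as a lower bound for a correlation. Let $(\Phi_t)_{t\ge0}$ be the suspension semi-flow on
$$Y=\{(x,s):x\in F_M,\ 0\le s<\varphi(x)\}.$$
It increases $s$ at unit speed, with $(x,\varphi(x))$ identified with $(Tx,0)$. It preserves the restriction $m$ of $\mu\times\mathrm{Leb}$ to $Y$, which is a finite ergodic measure.

Let $0<\eta<m_0$, and let $\Sigma_\eta$ be the closed $\eta$-neighbourhood of $\Sigma$. Let $F$ be the indicator function of the set of $(x,s)$ in $Y$ with $s\in\Sigma_\eta\cup[0,\eta]$. Let $F'$ be $\eta^{-1}$ times the indicator function of $\{s\le\eta\}$. Put
$$C(t)=\int_Y (F\circ\Phi_t)\,F'\,dm\ \ge0 .$$
If $\alpha$ and $D$ are as in Lemma 3, then $F(\Phi_D(\alpha,s))=1$ for $0\le s\le\eta$. By (3.3), it follows that
$$C(-\log|\beta-\beta'|)\ge\kappa\qquad(\beta,\beta'\in B,\ \beta\ne\beta'). \tag{3.4}$$

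The spectral theorem, applied to the natural extension of the semi-flow, gives a finite complex measure $\sigma$ such that
$$C(t)=\int_{\mathbf R}e^{i\lambda t}\,d\sigma(\lambda)\qquad(t\ge0).$$
In particular, $C$ is uniformly continuous. By the mean ergodic theorem, the averages $R^{-1}\int_0^Re^{-i\lambda t}F\circ\Phi_t\,dt$ converge in $L^2(m)$ to a function $F_\lambda$, and
$$F_\lambda\circ\Phi_t=e^{i\lambda t}F_\lambda,\qquad \sigma(\{\lambda\})=\int_Y F_\lambda F'\,dm .$$
Such an eigenfunction has the form $e^{i\lambda s}h(x)$ with $h\circ T=e^{i\lambda\varphi}h$, and $|h|$ is constant by ergodicity. Thus all the atoms of $\sigma$ lie in $G(\mu)$. Also,
$$\sigma(\{0\})=\frac1{m(Y)}\int_Y F\,dm\le\frac{\mathrm{Leb}(\Sigma_\eta)+\eta}{m_0}.$$
Since $\Sigma$ is compact and null, we can fix $\eta$ so small that
$$\sigma(\{0\})<\kappa\nu(B)/4. \tag{3.5}$$

We now average $C$ along an orbit of $\beta$. Put
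$$R_N(\beta)=\int_{\lambda\ne0}\Bigl|\frac1N\sum_{j=0}^{N-1}e^{-2i\lambda S_j(\beta)}\Bigr|\,d|\sigma|(\lambda).$$
For every $D\ge2S_N(\beta)$, we have
$$\frac1N\sum_{j=0}^{N-1}C\bigl(D-2S_j(\beta)\bigr)\le\sigma(\{0\})+R_N(\beta). \tag{3.6}$$
Note that the right-hand side does not depend on $D$.

We claim that $R_N$ tends to $0$ in $L^1(\nu)$. The function $e^{-2i\lambda S_j}$ is the image of $1$ under the $j$-th power of the isometry $h\mapsto e^{-2i\lambda\varphi}\,h\circ T$ of $L^2(\nu)$. This isometry has no non-zero fixed vector unless $2\lambda\in G(\nu)$. For all other $\lambda$, the average inside $R_N$ therefore tends to $0$ in $L^2(\nu)$.

The group $G(\nu)$ is countable, because distinct frequencies give orthogonal eigenfunctions of the suspension. Furthermore, if $\lambda\neq0$ and $2\lambda\in G(\nu)$, then $\lambda\notin G(\mu)$ by our hypothesis, so $\lambda$ is not an atom of $\sigma$. These $\lambda$ thus form a $|\sigma|$-null set. The claim follows by Fubini's theorem and dominated convergence.

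Let $J_N(\beta)$ be the set of $j$ with $0\le j<N$ and $T^j\beta\in B$. By the claim and the ergodic theorem, we can fix $N$ such that
$$R_N(\beta)<\kappa\nu(B)/4\quad\text{and}\quad \#J_N(\beta)\ge N\nu(B)/2 \tag{3.7}$$
on a subset of $F_M$ of positive $\nu$-measure. On a further subset of positive measure, $J_N(\beta)$ is a fixed set $J$. As $\nu$ has no atoms, this last subset is uncountable. It therefore contains a point $\beta$ and a sequence of points $\beta'\ne\beta$ tending to $\beta$.

Put $D=-\log|\beta-\beta'|$. By (3.1), for $j<N$ and as $\beta'\to\beta$,
$$-\log|T^j\beta-T^j\beta'|=D-2S_j(\beta)+o(1).$$
Then (3.4) and the uniform continuity of $C$ give $C(D-2S_j(\beta))\ge\kappa-o(1)$ for every $j$ in $J$. So the left-hand side of (3.6) is at least $\kappa\nu(B)/2-o(1)$. By (3.5) and (3.7), its right-hand side is a fixed number less than $\kappa\nu(B)/2$. This contradiction proves the theorem. ∎

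**Proof of Corollary 1.** Choose $\alpha_0$ in $K\cap(0,1)$ with a purely periodic continued fraction, of period $k$. The number $e^{S_k(\alpha_0)}=q_k+q_{k-1}\alpha_0$ is a unit of $K$. Hence $P=S_k(\alpha_0)$ is a positive integer multiple of $\log\varepsilon$.

The invariant measure $\mu$ on the orbit of $\alpha_0$ satisfies $G(\mu)=(2\pi/P)\mathbf Z$. Theorem 1 thus gives (1.1) for $(\alpha_0,\beta)$, for $\nu$-almost every $\beta$. Any $\alpha$ in $K$ can be written $(u\alpha_0+v)/w$ with integers $u$, $v$ and $w\ge1$. Replacing $q$ by $wq$, we get (1.1) for $(\alpha,\beta)$. ∎

**Proof of Theorem 3.** As above, we may assume that $\alpha$ is purely periodic, of period $k$, and we put $P=S_k(\alpha)$. Since $e^P$ is a unit greater than $1$, the ratio $(\log b)/P$ is irrational.

Suppose that $B=\{\beta:(\alpha,\beta)\in E_c\}$ has positive $\nu$-measure. By Lemma 3, there is a compact null set $Z\subset\mathbf R/P\mathbf Z$ containing $-\log|\beta-\beta'|$ for all distinct $\beta,\beta'$ in $B$. Cover $Z$ by finitely many arcs of total length less than $P\nu(B)/2$. By uniform distribution, we can fix $N$ such that, for every real $D$, fewer than $N\nu(B)$ of the numbers $D-j\log b$, $0\le j<N$, lie in $Z$.

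On the other hand, the set $J(\beta)=\{0\le j<N:\{b^j\beta\}\in B\}$ has $N\nu(B)$ elements on average. It has at least that many for uncountably many $\beta$. Two of these, say $\beta$ and $\beta'$, have the same set $J$ and the same first $N$ digits in base $b$. Then $|\{b^j\beta\}-\{b^j\beta'\}|=b^j|\beta-\beta'|$ for $j<N$. So $-\log|\beta-\beta'|-j\log b$ lies in $Z$ for every $j$ in $J$, a contradiction. ∎

## 4. Sturmian continued fractions

When $\alpha$ is arbitrary, there is no measure $\mu$ to average against. We shall instead find many distances $|\beta-\beta'|$ of comparable size. For this we need a formula for $S_n$ on Sturmian continued fractions. In Lemmas 4 and 5, constants may depend on $a$ and $b$.

**Lemma 4.** *There are Borel functions $e$ and $h_i$ $(i\ge0)$ on $(0,1)$, with $e\ll1$ and $h_i\ll(2/3)^i$, having the following properties. Put*
$$H(\theta,y)=\sum_{i\ge0}h_i(\theta)\lfloor y+i\theta\rfloor,\qquad f(\theta)=\sum_{i\ge0}h_i(\theta),$$
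*so that $H(\theta,y+1)=H(\theta,y)+f(\theta)$. Then, for all $\theta$, $x$ and $n$,*
$$S_n(\beta(\theta,x))=n\,e(\theta)+H(\theta,x+n\theta)-H(\theta,x). \tag{4.1}$$
*Moreover, if $(\theta,\theta']$ contains no fraction of denominator at most $R$, then*
$$|e(\theta)-e(\theta')|+\sum_{i\ge0}|h_i(\theta)-h_i(\theta')|\ll(2/3)^R. \tag{4.2}$$

**Proof.** Let $c_0,c_1,\ldots$ be the partial quotients of $\beta(\theta,x)$. Put $\varphi_0=0$ and, for $R\ge1$,
$$\varphi_R=\log[c_0;c_1,\ldots,c_{R-1}],\qquad \psi_R=\varphi_R-\varphi_{R-1}.$$
Then $\psi_R\ll2^{-R}$ and $\varphi(\beta(\theta,x))=\sum_{R\ge1}\psi_R(\theta,x)$.

Let $\theta$ vary strictly between two consecutive Farey fractions of order $R$. The points $\{-j\theta\}$, $0\le j\le R$, are then distinct, and their order does not change. Neither do the values of the $1$-periodic step function $\psi_R(\theta,\cdot)$ between these points. If $d_{R,j}$ is its jump at $-j\theta$, we obtain
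$$\psi_R(\theta,x)=e_R+\sum_{j=0}^Rd_{R,j}\lfloor x+j\theta\rfloor,\qquad \sum_{j=0}^Rd_{R,j}=0 .$$
The coefficients depend only on the Farey interval, and they satisfy $d_{R,j}\ll2^{-R}$ and $e_R\ll R^22^{-R}$. By right continuity in $\theta$, the formula also holds at the left endpoint of the interval.

Put $e=\sum_Re_R$ and $h_i=\sum_R\sum_{i<j\le R}d_{R,j}$. The stated bounds and (4.2) follow. Summation by parts gives
$$\varphi(\beta(\theta,x))=e(\theta)+H(\theta,x+\theta)-H(\theta,x).$$
Since $T\beta(\theta,x)=\beta(\theta,x+\theta)$, this implies (4.1). ∎

By (4.2), the functions $e$, $f$ and $h_i$ are continuous at irrational points and have left limits at rational points. We write
$$g_\theta(n,m)=n\,e(\theta)+m\,f(\theta).$$
The number $g_\theta(1,\theta)$ is the Lévy constant of $\beta(\theta,x)$, studied in [6]. The next proof computes its corners at rational slopes, which are akin to those of the stable norm in [14].

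**Lemma 5.** *For almost every $\theta$, the numbers $e(\theta)$ and $f(\theta)$ are linearly independent over $\mathbf Q$.*

**Proof.** Let $r=p/q$ be a reduced fraction in $(0,1)$, with Farey parents $p'/q'<r<p''/q''$. Put $v=(q,p)$, $v'=(q',p')$ and $v''=(q'',p'')$, so that $v=v'+v''$. We first bound the jump of $g$ at $r$ from below.

Let $\mathbf w(v)$ be the word formed by the first $q$ partial quotients of $\beta(r,0)$, and put $\mathbf w(1,0)=a$ and $\mathbf w(1,1)=b$. These are the Christoffel words. Their standard factorization [5] gives, for $k\ge0$,
$$\mathbf w(v)=\mathbf w(v')\mathbf w(v''),\quad \mathbf w(v'+kv)=\mathbf w(v')\mathbf w(v)^k,\quad \mathbf w(kv+v'')=\mathbf w(v)^k\mathbf w(v'').$$
To a word we attach the product of the matrices $\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$ over its letters $z$. This product determines the word. Let $P$, $Q$ and $A=PQ$ be the matrices of $\mathbf w(v')$, $\mathbf w(v'')$ and $\mathbf w(v)$.

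The eigenvalues of $A$ are a quadratic unit $\tau>1$ and its conjugate $\tau'$. By (4.1) and Lemma 1,
$$g_r(v)=S_q(\beta(r,0))=\log\tau. \tag{4.3}$$
Let $P_{ij}$ and $Q_{ij}$ be the entries of $P$ and $Q$ in a basis where $A=\mathrm{diag}(\tau,\tau')$. The entries $P_{11}$ and $Q_{11}$ are positive, because the left and right eigenvectors of $A$ for $\tau$ are positive.

Apply (4.3) to the vector $v'+kv$, whose slope we denote by $r_k$. As $k\to\infty$,
$$g_{r_k}(v'+kv)=\log\mathrm{tr}(PA^k)+o(1)=k\log\tau+\log P_{11}+o(1).$$
By (4.2), $g_{r_k}$ tends exponentially fast to the left limit $g_{r-}$. Hence
$$g_{r-}(v)=\log\tau,\qquad g_{r-}(v')=\log P_{11}.$$
In the same way, the vectors $kv+v''$ give $g_r(v'')=\log Q_{11}$. Since $qp''-pq''=1$ and $Q=P^{-1}A$, we obtain
$$(g_r-g_{r-})(n,m)=\Delta_r\,(qm-pn),\qquad \Delta_r=\log\frac{P_{11}Q_{11}}{\tau}=\log\frac{P_{11}P_{22}}{\det P}. \tag{4.4}$$

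If $\Delta_r=0$, then $P_{12}P_{21}=0$, so $P$ and $A$ share an eigenvector. By Galois conjugation they share both, and so $PQ=QP$. The words $\mathbf w(v')$ and $\mathbf w(v'')$ then commute, hence are powers of one word. This is impossible, since $v'$ and $v''$ are linearly independent. Thus $\Delta_r\ne0$.

Furthermore, the number
$$(\tau-\tau')^2P_{11}P_{22}=-(\mathrm{tr}\,PA-\tau\,\mathrm{tr}\,P)(\mathrm{tr}\,PA-\tau'\,\mathrm{tr}\,P)$$
is an integer, and $(\tau-\tau')^2$ is an integer at most exponential in $q$. As $\det P=\pm1$, there is a constant $C_0$ such that
$$|\Delta_r|\ge C_0^{-q}. \tag{4.5}$$

Now let $(n,m)$ be a non-zero integer vector. Suppose that $g_\theta(n,m)=0$ on a set of positive measure, and take an irrational density point of this set. Fix an integer $k$ with $(3/2)^k>C_0$. If $r=p/q$ is a convergent of the density point and $q$ is large, the set meets both intervals
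$$\Bigl(r-\frac1{kq^2},\,r\Bigr)\quad\text{and}\quad\Bigl(r,\,r+\frac1{kq^2}\Bigr).$$
These intervals contain no fraction of denominator at most $kq$. So (4.2) and (4.4) give
$$|\Delta_r\,(qm-pn)|\ll(|n|+|m|)\,(2/3)^{kq}.$$
For large $q$ we have $qm-pn\ne0$, and this contradicts (4.5). ∎

**Proof of Theorem 2.** We may assume that $\alpha$ lies in $(0,1)$. Suppose that $(\alpha,\beta(\theta,\rho))\in E_c$ for all $\theta$ in a set $\Theta$ of positive measure. After shrinking $\Theta$, we may assume that there is $\kappa>0$ with
$$|\theta-p/q|\ge\kappa q^{-3}\qquad\text{for all $\theta\in\Theta$ and all fractions }p/q. \tag{4.6}$$

Put $\mathcal D=\bigcup_{n\ge0}(S_n(\alpha)+\Sigma)$. By (3.2), there is a function $\omega$ tending to $0$ at $0$ such that the $\eta$-neighbourhood of $\mathcal D$ meets every unit interval in measure at most $\omega(\eta)$.

By Lemma 5, we can choose a density point $\theta_0\in\Theta$ such that $e_0=e(\theta_0)$ and $f_0=f(\theta_0)$ are linearly independent over $\mathbf Q$. We also require that $\rho+i\theta_0\notin\mathbf Z$ for $i\ge1$.

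We now choose $\eta$, $L$, $I$ and $N$, in this order. Let $0<\eta<\min(|e_0|,1/5)$. The multiples of $f_0/e_0$ are uniformly distributed modulo one. So we can take an integer $L$ so large that every interval of length $\eta$ contains at most $\eta L/|e_0|$ of the numbers
$$2(ue_0+wf_0),\qquad 0\le u,w<L. \tag{4.7}$$
Let $I$ be a short interval centred at $\theta_0$, such that $\mathrm{Leb}(\Theta\cap I)\ge0.95|I|$ and
$$|e(\theta)-e_0|+|f(\theta)-f_0|\le\eta/L\qquad(\theta\in I). \tag{4.8}$$
One more smallness condition on $I$ appears below. Finally, let $N$ be a large integer.

*We first produce many pairs of slopes.* Let $\Theta_N$ be the set of $\theta$ in $\Theta\cap I$ for which there is a reduced fraction $p/q$ with $N/10\le q\le N$ and $|\theta-p/q|\le1/(qN)$. By Dirichlet's theorem, the other points of $\Theta\cap I$ form a set of measure at most
$$\sum_{q<N/10}(q|I|+3)\,\frac2{qN}\le\frac{|I|}5+o(1).$$
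Hence $\mathrm{Leb}(\Theta_N)\ge0.7|I|$.

Cut $I$ into half-open blocks of length $90/N^2$, discarding a remainder. The blocks whose first or last third misses $\Theta_N$ have total length at most $0.9|I|$. At least $|I|N^2/1000$ blocks remain. In each of them, choose points $\theta$ and $\theta'$ of $\Theta_N$ in the first and the last third, respectively.

For such a pair, let $q$ be the denominator attached to $\theta$. Modulo one, the points $\rho+n\theta$ with $N<n\le N+q$ are within $1/N$ of $q$ equally spaced points. So one of them lies in $[-30/N,0)$ modulo one. Since $\theta'-\theta\ge30/N^2$, we have
$$\lfloor\rho+n\theta\rfloor<\lfloor\rho+n\theta'\rfloor$$
for some $n\le2N$. Let $n\ge1$ be the least such integer, and put $m=\lfloor\rho+n\theta'\rfloor$. Then
$$\theta<\frac{m-\rho}n\le\theta', \tag{4.9}$$
so different blocks give different points $(n,m)$.

These points lie in a triangle of area $2|I|N^2$ and perimeter $O(N)$. Only $O(N)$ of them have $n\le\sqrt N$. The triangle meets at most $3|I|N^2/L^2$ squares of a grid of side $L$. Consequently, some square
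$$(n_1,m_1)+\{0,\ldots,L-1\}^2 \tag{4.10}$$
contains at least $L^2/4000$ of our points with $n>\sqrt N$.

*We next compute the corresponding distances.* The numbers $\beta=\beta(\theta,\rho)$ and $\beta'=\beta(\theta',\rho)$ share their first $n-1$ partial quotients. The next ones are $a$ and $b$, respectively. Put $y=\rho+n\theta-m$ and $y'=\rho+n\theta'-m$, so that
$$-180/N\le y<0\le y'\le180/N.$$
By (3.1) and (4.1),
$$-\log|\beta-\beta'|=g_\theta(n,m)+g_{\theta'}(n,m)+X,$$
where
$$\begin{aligned}X={}&H(\theta,y-\theta)+H(\theta',y'-\theta')-H(\theta,\rho)-H(\theta',\rho)\\&-e(\theta)-e(\theta')-\log|\beta(\theta,y-\theta)-\beta(\theta',y'-\theta')|.\end{aligned}$$

Let $\theta,\theta'$ tend to $\theta_0$, and let $y,y'$ tend to $0$ with $y<0\le y'$. Each of the integer parts entering $X$ is then eventually constant. The two continued fractions in $X$ have distinct limits, since their first partial quotients differ. By Lemma 4, $X$ therefore tends to a finite limit $X_0$. Taking $I$ short enough and $N$ large, we have $|X-X_0|\le\eta$.

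Now keep only our points in the square (4.10) with $n>\sqrt N$. By (4.9), all the associated slopes $\theta,\theta'$ lie within $O(L/\sqrt N)$ of one of them, say $\theta_*$. By (4.6), no fraction of denominator at most $N^{1/7}$ separates them. By (4.2), replacing $g_\theta(n,m)$ and $g_{\theta'}(n,m)$ by $g_{\theta_*}(n,m)$ costs
$$O\bigl(N(2/3)^{N^{1/7}}\bigr)=o(1).$$
Write $(n,m)=(n_1+u,m_1+w)$, and put $D_1=2g_{\theta_*}(n_1,m_1)+X_0$. Using (4.8), we obtain
$$\bigl|-\log|\beta-\beta'|-D_1-2(ue_0+wf_0)\bigr|\le4\eta .$$

*We finally apply Lemma 3.* It shows that $-\log|\beta-\beta'|$ lies in $\mathcal D$. Hence at least $L^2/4000$ of the numbers (4.7), translated by $D_1$, lie within $4\eta$ of $\mathcal D$.

These numbers belong to an interval of length $O(L)$, which we cut into pieces of length $\eta$. A piece containing one of them lies in the $5\eta$-neighbourhood of $\mathcal D$. So there are $O(L\,\omega(5\eta)/\eta)$ such pieces, and each contains $O(\eta L)$ of the numbers. Therefore
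$$L^2\ll\omega(5\eta)\,L^2,$$
with a constant depending only on $e_0$ and $f_0$. This is false for small $\eta$, and the theorem is proved. ∎

**Proof of Corollary 2.** The map $x\mapsto\beta(\theta,x)$ is injective on $\mathbf R/\mathbf Z$, and it conjugates the rotation by $\theta$ to $T$. The image $\nu$ of Lebesgue measure is thus ergodic and has no atoms.

The function $H(\theta,x)-f(\theta)x$ is $1$-periodic. So (4.1) shows that $\varphi$ is cohomologous to the positive constant $\ell=e(\theta)+\theta f(\theta)$. It follows that
$$G(\nu)=\frac{2\pi}{\ell}\,(\mathbf Z+\theta\mathbf Z).$$
Suppose that the hypothesis of Corollary 1 fails for two distinct fields, with fundamental units $\varepsilon$ and $\varepsilon'$. Then $\log\varepsilon/\log\varepsilon'$ lies in $\mathbf Q(\theta)$, hence is algebraic. But $\varepsilon$ and $\varepsilon'$ are multiplicatively independent, so this ratio is transcendental by the Gelfond–Schneider theorem. ∎

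## 5. Concluding remarks

By Theorem 1, a product of ergodic measures, not both atomic, can charge the set of counterexamples only if the two geodesic flows have a common rotation factor. We do not know how to exclude this case.

*Question 2.* Let $\alpha$ be a real number, and let $\nu$ be any $T$-invariant measure without atoms. Does (1.1) hold for $\nu$-almost every $\beta$?

Our method needs two distinct values of $\beta$. This is why it does not reach a pair of quadratic numbers from different fields, although the two periodic measures do satisfy the spectral condition of Theorem 1.

It also gives no rate in (1.1). At the other extreme, Adamczewski and Bugeaud [1] asked whether every $\alpha$ in **Bad** has a partner $\beta$ in **Bad**, with $1,\alpha,\beta$ linearly independent over $\mathbf Q$, such that
$$\liminf_{q\to\infty}\ q^2\cdot\|q\alpha\|\cdot\|q\beta\|<\infty. \tag{5.1}$$
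Their mirror construction gives such a partner whenever the sequence of partial quotients of $\alpha$ is recurrent and not periodic. This covers almost every badly approximable $\alpha$, for each invariant measure without atoms.

To see this, let $A_n$ be the word formed by the first $n$ partial quotients of $\alpha$, and let $\overline{A_n}$ be its mirror image. Fix $n\ge1$, and let $n=m_0<m_1<\cdots$ be the positions at which the occurrences of $A_n$ end. If each $A_{m_k}$ were a suffix of $A_{m_{k+1}}$, all the gaps $m_{k+1}-m_k$ would be equal, and the sequence would be periodic. Hence $\overline{A_n}$ has two extensions $\overline{A_m}$ and $\overline{A_{m'}}$, neither of which is a prefix of the other.

Iterating, we get uncountably many $\beta$ in **Bad** whose expansions begin with $\overline{A_m}$ for infinitely many $m$. Reversing a finite continued fraction does not change its denominator. So $\alpha$ and $\beta$ have infinitely many convergent denominators in common, and (5.1) holds. For all but countably many of these $\beta$, the numbers $1,\alpha,\beta$ are linearly independent.
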